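\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\p}{\mathsf p}
\newcommand{\sq}{\mathsf q}
\newcommand{\sv}{\mathsf v}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dt}{\frac{d}{dt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
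\numberwithin{equation}{section}

\title[Surface waves without the Taylor sign condition]{Vanishing viscosity and surface tension limits of viscous surface waves without the Taylor sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a layer of incompressible fluid with a free upper surface and a Navier-slip bottom, when the viscosity $\eps$ and the surface tension $\sigma$ are small. The known estimates that are uniform in both parameters assume the Taylor sign condition. We remove this hypothesis and find how long uniform estimates then persist. With $\tau=\eps^{1/3}+\sigma^{1/4}$, the time is of order $\tau\log(1/\tau)$ for Sobolev data and of order $\tau^{1-2/s}$ for data of horizontal Gevrey class $s\ge2$. These orders are sharp, whatever the relative size of $\eps$ and $\sigma$. In particular, the joint limit $\eps,\sigma\to0$ needs no sign condition in the Gevrey class $2$, and the index $2$ cannot be raised. The key tool is a Gevrey weight that is cut off at the frequency where viscosity or capillarity arrests the Rayleigh--Taylor instability.
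\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation}

Let $g,b>0$ and $\kappa\in\mathbb R$ be fixed, and let $\eps,\sigma\in(0,1]$. The fluid occupies the domain $\{x\in\mathbb R^3:-b<x_3<h(t,x_1,x_2)\}$ and obeys
\begin{equation}\label{NS}
\begin{cases}
\pa_tu+u\cdot\nabla u+\nabla p=\eps\Delta u,\quad \nabla\cdot u=0&\text{in the fluid},\\
pN-2\eps Su\,N=(gh-\sigma H)N,\quad \pa_th=u\cdot N&\text{on }\{x_3=h\},\\
u_3=0,\quad (Su\,e_3)_i=\kappa u_i&\text{on }\{x_3=-b\}.
\end{cases}
\end{equation}
Here $Su$ is the symmetric gradient, $N=(-\nabla h,1)$, and $H=\nabla\cdot(\nabla h/|N|)$. The indices $i,j$ always run over $1,2$ and are summed when repeated.

We fix the domain by coordinates in which every level surface moves with the fluid. Let $\Omega=\mathbb R^2\times(-b,0)$, with top $\Sigma$ and bottom $\Sigma_b$. Write $x=(y,\varphi(t,y,z))$ with $\varphi=z+\eta$, and let $v,q$ be $u,p$ in the variables $(t,y,z)$. Horizontal vectors are regarded as vectors of $\mathbb R^3$. Set
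\begin{gather*}
J=1+\pa_z\eta,\quad N=(-\nabla_y\eta,1),\quad n=N/|N|,\quad \nu=N/J,\quad D=\pa_t+v_y\cdot\nabla_y,\\
Pv=(Jv_y,N\cdot v),\quad E=J^{-1}PP^t,\quad \nabla^\varphi=\nabla_y+\nu\pa_z=J^{-1}P^t\nabla,\quad \pa_3=J^{-1}\pa_z .
\end{gather*}
Then $\Delta^\varphi=J^{-1}\nabla\cdot E\nabla$, and \eqref{NS} becomes
\begin{equation}\label{NSv}
\begin{cases}
Dv+\nabla^\varphi q=\eps\Delta^\varphi v,\quad \nabla\cdot(Pv)=0,\quad D\eta=v_3&\text{in }\Omega,\\
qN-2\eps S^\varphi v\,N=(gh-\sigma H)N,\quad h=\eta&\text{on }\Sigma,\\
v_3=0,\quad \eta=0,\quad (S^\varphi v\,e_3)_i=\kappa v_i&\text{on }\Sigma_b.
\end{cases}
\end{equation}
The datum $\eta_0$ may be any extension of $h_0$ that vanishes on $\Sigma_b$ and has $J_0>0$, for example $(1+z/b)h_0$. The Taylor coefficient is
$$a=g-\pa_3q|_\Sigma .$$

\subsection{Previous works}

For fixed $\eps>0$ the problem is parabolic and the sign of $a$ plays no role; see Beale \cite{B}, Tani \cite{T} and Shibata and Shimizu \cite{SS}. The Euler equations are locally well posed in Sobolev spaces when $\sigma>0$, or when the Taylor sign condition $\inf a>0$ holds \cite{L,CS,SZ}. For rotational flows this condition can fail. Ebin \cite{E} showed that the problem with $\sigma=0$ is then ill posed; see Hao \cite{H} for a recent result in three dimensions. Su \cite{S} solved a two-dimensional inviscid water wave problem with sign-changing Taylor coefficient in the Gevrey class $2$.

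Masmoudi and Rousset \cite{MR} obtained estimates uniform in $\eps$ for $\sigma=0$. Elgindi and Lee \cite{EL} treated fixed $\sigma>0$, and Wu \cite{W} studied rates of convergence. The work closest to ours is that of Wang and Xin \cite{WX}. Their main theorem is an a priori estimate for \eqref{NS} on a time interval independent of both $\eps$ and $\sigma$, under the Taylor sign condition. They note that the condition can be dropped for fixed $\sigma$, and the time then depends on $\sigma$ in an unspecified way. We know of no earlier estimate for \eqref{NS} that is uniform as both parameters vanish and allows $a$ to be negative. In this paper we prove such estimates and determine their exact range of validity.

\section{Main results}

\subsection{Statement of the results}

Let $\Lambda=(1-\Delta_y)^{1/2}$ and
$$\tau=\eps^{1/3}+\sigma^{1/4},\qquad \mu_*=\min(\eps^{-1/3},\sigma^{-1/4})\simeq\tau^{-1}.$$
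For $1\le\mu\le\mu_*$ and $0\le\rho\le1$ we define the horizontal Fourier multipliers
$$\lambda=\min(\Lambda^{1/2},\mu),\qquad W=e^{\rho\lambda},$$
and the norms
$$|f|_s=|W\Lambda^sf|_{L^2(\mathbb R^2)},\quad \|f\|_s^2=\int_{-b}^0|f|_s^2\,dz,\quad \|f\|_{s,\infty}=\sup_z|f|_s,\quad [f]_s^2=\sup_I\frac1{|I|}\int_I|f|_s^2\,dz .$$
Here $I$ runs over the subintervals of $(-b,0)$ of length $b\sqrt\eps$. Fix an even integer $m\ge12$. Our hypothesis on the data is that, with $\rho=\rho_0$,
\begin{equation}\label{data}
\|v_0\|_m+\|\pa_zv_0\|_{5,\infty}+\sqrt\eps\|\pa_z^2v_0\|_{4,\infty}+\sum_{k\le2}\|\pa_z^k\eta_0\|_{m+1,\infty}+\|1/J_0\|_{L^\infty}\le R .
\end{equation}
With $\rho=\rho(t)=\rho_0-Kt$, we set
\begin{align*}
\N(T)=\sup_{[0,T]}\Big(&\|v\|_m^2+\|\nabla\eta\|_{m-1}^2+\eps\|\nabla\eta\|_m^2+|h|_m^2+\sigma|h|_{m+1}^2\\
&+[\pa_zv]_5^2+\eps[\pa_z^2v]_4^2+\|1/J\|_{L^\infty}\Big)+\eps\int_0^T\|\nabla v\|_m^2 .
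\end{align*}
The same quantity with $W=1$ is denoted by $\N_0(T)$. It controls the Lipschitz norm of $v$, uniformly in $\eps$ and $\sigma$.

A solution on $[0,T]$ is called \emph{regular} if $\inf J>0$ and all horizontal derivatives of $v$, $\eta$ and $q$ lie in $L^2_tH^3\cap H^1_tH^1$, $C_tH^2$ and $L^2_tH^2$ respectively. This assumption is only qualitative.

\begin{thm}\label{main}
For every $R\ge1$ there are $c,K,C>0$, depending only on $R,m,g,b,\kappa$, with the following property. Let $\eps,\sigma,\rho_0\in(0,1]$, and assume that either
\begin{itemize}
\item[(a)] $\mu=\mu_*$, with no condition on $a$; or
\item[(b)] $\mu=1$ and $a(0)\ge1/R$.
\end{itemize}
If a regular solution of \eqref{NSv} on $[0,T]$ satisfies \eqref{data} and $T\le c\rho_0$, then $\rho(T)\ge\rho_0/2$ and $\N(T)\le C$.
\end{thm}

The time in case (a) cannot be improved, even if the weight is dropped from the conclusion and $C$ is replaced by an arbitrary constant.

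\begin{thm}\label{sharp}
There is a smooth field $v_0$, supported away from $\pa\Omega$, such that $(v_0,0)$ satisfies \eqref{data} with $W=e^{\Lambda^{1/2}}$ and the following holds. For every $l\ge1$ there is $C_*$, and for every $M$ there is then $\rho_M>0$, such that whenever
$$\mu=\mu_*\ge2,\qquad \mu^{-1}\log\mu\le\rho_0\le\rho_M,$$
one can find a smooth $\eta_0$ with these properties.
\begin{itemize}
\item[(i)] Its horizontal spectrum lies in $\{\langle\xi\rangle\le\mu^2\}$, and $\sum_{k\le2}\sup_z|\pa_z^k\eta_0|_{H^{m+1}}\le\mu^{-l}e^{-\rho_0\mu}$.
\item[(ii)] The data $(v_0,0)$ and $(v_0,\eta_0)$ satisfy the divergence condition and the boundary conditions on the velocity in \eqref{NSv}. They do not both have regular solutions with $\N_0(C_*\rho_0)\le M$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Assume no sign condition. Suppose that \eqref{data} holds with $W$ replaced by one of the multipliers below, and define $T_*$ accordingly:
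$$e^{\Lambda^{1/s}}\ (2\le s<\infty):\quad T_*=\tau^{1-2/s};\qquad\qquad \Lambda^r\ (r\ge\tfrac12):\quad T_*=\tau\log(e+1/\tau).$$
Then regular solutions satisfy $\N_0(T)\le C$ for $T\le cT_*$. For each $s>2$ and each $r$ this is optimal: there are $R$ and $C_*$ such that, for every $M$ and all small $\tau$, some datum of the class has no regular solution with $\N_0(C_*T_*)\le M$.
\end{cor}

\begin{proof}
Let $\mu=\mu_*$, so that $1\le\lambda\le\mu$. For $\rho_0=\mu^{2/s-1}$ we have $\rho_0\lambda\le\lambda^{2/s}\le\Lambda^{1/s}$. For $\rho_0=\mu^{-1}\log(e\mu)$ we have $\rho_0\lambda\le\log(e\lambda)$, so $W\le e\Lambda^{1/2}$. Thus Theorem \ref{main} applies. On the spectrum of $\eta_0$ in Theorem \ref{sharp}, the two multipliers are at most $e^{\rho_0\mu}$ and $\mu^{2r}$. Taking $l$ large gives the optimality.
\end{proof}

\begin{thm}\label{limit}
Let $(\eps,\sigma)\to(0,\sigma_0)$ with $\sigma_0\in[0,1]$. Consider regular solutions on $[0,T]$ that satisfy the hypotheses of Theorem \ref{main} with the same $R$ and $\rho_0$, all in case (a) or all in case (b). If their data converge in $L^2(\Omega)$, then $(v,\eta)$ converges locally uniformly on $[0,T]\times\bar\Omega$ to a solution of the free-surface Euler equations with surface tension $\sigma_0$.
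\end{thm}

\begin{rem}
Since $\lambda\le\Lambda^{1/2}$, case (a) with fixed $\rho_0$ covers every bounded family of data of horizontal Gevrey class $2$. Case (b) recovers the uniform time of \cite{WX} for Sobolev data. Our norms differ from theirs: no time derivative of the data is assumed to be bounded, and we do not estimate high derivatives in $t$ or in $z\pa_z$.
\end{rem}

\begin{rem}
Like \cite[Theorem 2.1]{WX}, our theorems are a priori statements. Local existence for fixed $\eps,\sigma>0$ belongs to the parabolic theory of \cite{B,T,SS}, which is not written there for a slip bottom. We neither reprove it nor use it in any proof. Also, Corollary \ref{cor} describes the worst case in each class. We do not determine the time in the borderline case $\inf a(0)=0$.
\end{rem}

\subsection{Strategy of the proof}

Where $a<0$, a surface mode of frequency $k$ grows at a rate of order $k^{1/2}$. Viscosity arrests this growth at $k\sim\eps^{-2/3}$, and capillarity does so at $k\sim\sigma^{-1/2}$; see \cite{Ch}. This suggests the symbol $\lambda$. A decreasing radius $\rho(t)$, a device familiar from Gevrey energy estimates such as \cite{FT}, compensates for a loss of one factor $\lambda$. The cutoff at $\mu$ is essential. The commutator of $e^{\rho\Lambda^{1/2}}$ with the capillary operator $\sqrt\sigma\Lambda^{3/2}$ has order one, which is too large, whereas the commutator with $W$ is bounded.

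Our coordinates are the semi-Lagrangian ones used for inviscid flows in \cite{DM,F}. They contain no vertical transport, so only horizontal derivatives are needed, and $\pa_zv$ is needed only at low order. We estimate it through the tangential stress, as in \cite{MR,WX}, but by energy estimates localized in $z$ at the scale $\sqrt\eps$.

At top order we use the good unknown of Alinhac \cite{A}, in paradifferential form as in \cite{ABZ}. Surface tension causes a loss of half a derivative, which is handled in \cite{WX} with time derivatives. We differentiate instead with an operator built from the metric of the surface, in the spirit of \cite{SZ}. The remaining dangerous term then has a symbol with a reality property, and this makes it a time derivative up to harmless errors.

For Theorem \ref{sharp} we show that the difference of two solutions stays in a cone of negative energy. The functional is a nonlinear, time-dependent version of the shifted energies of linear stability theory \cite{LMP,GT}.

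We now fix the conventions for Sections \ref{secη}--\ref{sechor}. We consider a regular solution with \eqref{data} and $\N(T)\le M$, for some $1\le\mu\le\mu_*$. We take $K$ large and then $T$ small, both in terms of $M$, with $KT\le\rho_0/2$. The constants $C_0,c_0>0$ depend only on $R$ and the fixed parameters. The notation $X\ls Y$ means $X\le C_MY$, where $C_M$ may also depend on $M$, but not on $K,\eps,\sigma,\mu,\rho_0$. A function $f$ is $O_s(Y)$ if $\|f\|_s\ls Y$. The letter $\ff$ denotes a function of time with $\int_0^T\ff^2\ls1$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the unweighted norm and product of $L^2(\Omega)$, and $\|f\|_\eps=\|f\|+\sqrt\eps\|\nabla f\|$. Finally,
\begin{gather*}
\beta=\lambda\Lambda^{-1}+\sqrt{\eps\lambda},\qquad \delta=\Lambda^{-1/2}\min(1,\mu^2\Lambda^{-1}),\qquad \D=\sqrt\eps\|\nabla v\|_m,\\
\G^2=1+\|\lambda^{1/2}v\|_m^2+\|\lambda^{1/2}\beta\nabla\eta\|_m^2+\sigma|\lambda^{1/2}h|_{m+1}^2 .
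\end{gather*}
Since $\mu\le\mu_*$,
\begin{equation}\label{symb}
\eps\lambda\le1,\qquad \Lambda^{-3/2}\le\delta\le\lambda\Lambda^{-1}\le\Lambda^{-1/2},\qquad \sqrt\sigma\,\delta\le\Lambda^{-3/2}.
\end{equation}

Sections \ref{secη}--\ref{sechor} estimate $\eta$, the pressure, the normal derivatives and the horizontal derivatives, in that order. The theorems are proved in Sections \ref{secmain}--\ref{seclimit}. Appendix \ref{app} contains the paraproduct $T_\phi f$, the weights $\p$ and the product rules, which are used throughout.

\section{Estimates of $\eta$}\label{secη}

By \eqref{trace} and \eqref{uloc},
\begin{equation}\label{vlow}
\|v\|_{17/2,\infty}+\|\pa_zv\|_{4,\infty}+\eps\int_0^T\|\pa_zv\|_{8,\infty}^2\ls1 .
\end{equation}
Suppose that $Df=F$. Apply $\p W$, and use \eqref{A1} and \eqref{A3} with $\omega=\lambda^{-1/2}$. The transport term contributes $C_M|\lambda^{1/2}\p f|_0^2$, which is absorbed for large $K$. Thus, for each $z$,
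\begin{equation}\label{transport}
\dt|\p f|_0^2+K|\lambda^{1/2}\p f|_0^2\ls K^{-1}\big(|\lambda^{-1/2}\p F|_0^2+|f|_3^2|\lambda^{-1/2}\p v|_0^2\big).
\end{equation}
The divergence condition reads $N\cdot\pa_zv=-J\nabla_y\cdot v_y$. Hence
\begin{equation}\label{etaeq}
D\pa_i\eta=N\cdot\pa_iv,\quad DJ=-J\nabla_y\cdot v_y,\quad D\pa_zJ=-\pa_zJ\,\nabla_y\cdot v_y-\nabla_y\cdot(J\pa_zv_y).
\end{equation}

\begin{lem}
We have
\begin{gather}
\|\nabla\eta\|_{7,\infty}+\|\pa_zJ\|_{3,\infty}+\sqrt\eps\|\pa_zJ\|_{6,\infty}+\|1/J\|_{L^\infty}\le C_0,\label{etalow}\\
\int_{-b}^0\sup_t\big(|\eta|_m^2+\eps|\pa_z\eta|_m^2\big)dz\ls1,\label{etasup}\\
\dt\|\beta\nabla\eta\|_m^2+K\|\lambda^{1/2}\beta\nabla\eta\|_m^2\ls K^{-1}(\G^2+\D^2).\label{etahigh}
\end{gather}
\end{lem}

\begin{proof}
Apply \eqref{transport} to \eqref{etaeq}, with $\p=\Lambda^7$ for $\nabla\eta$, with $\p=\Lambda^3$ for $\pa_zJ$, and with $\p=\Lambda^6$ for $\sqrt\eps\pa_zJ$. The terms linear in the unknown are absorbed. By \eqref{vlow}, the others contribute at most $C_M/K$ after integration in time. Since also $|D\log J|\ls1$, we get \eqref{etalow}.

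For \eqref{etasup}, take $\p=(\Lambda^{-1}+\sqrt\eps)\Lambda^m$ for $\nabla\eta$, and integrate in $t$ and then in $z$. For \eqref{etahigh}, take $\p=\beta\Lambda^m$ and note that $\lambda^{-1/2}\beta\Lambda=\lambda^{1/2}+\sqrt\eps\Lambda$.
\end{proof}

The next lemma takes the place of the Taylor sign condition.

\begin{lem}\label{hlem}
If $\mu=\mu_*$, then $|h|_m\le C(\|\beta\nabla\eta\|_m+\sqrt\sigma|h|_{m+1})$ and $|\lambda^{-1/2}h|_{m+1/2}\le C\G$.
\end{lem}

\begin{proof}
We claim that $\lambda^{-1}\le\beta+\sqrt{\sigma\Lambda}$. If $\Lambda\le\mu^2$, then $\lambda^{-1}=\lambda\Lambda^{-1}$. Otherwise $\lambda=\mu$. In that case either $\eps=\mu^{-3}$ and $\sqrt{\eps\lambda}=\mu^{-1}$, or $\sigma=\mu^{-4}$ and $\sqrt{\sigma\Lambda}\ge\mu^{-1}$. This proves the claim. Since $\eta=0$ on $\Sigma_b$, the trace theorem gives $|\beta h|_{m+1/2}\le C\|\beta\nabla\eta\|_m$, also with an extra factor $\lambda^{1/2}$. Both bounds follow, the first because $\lambda^{-1}\Lambda^{1/2}\ge1$.
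\end{proof}

\section{Pressure estimates}

Set $S_{nn}=S^\varphi v\,n\cdot n$. As $S^\varphi v$ has zero trace, $S_{nn}$ is linear in $\nabla_yv$, with coefficients analytic in $\nabla_y\eta$. The pressure solves
\begin{equation}\label{qeq}
\nabla\cdot E\nabla q=-f,\qquad q|_\Sigma=gh-\sigma H+2\eps S_{nn},\qquad (E\nabla q)_3|_{\Sigma_b}=-2\kappa\eps\nabla_y\cdot v_y,
\end{equation}
where
$$f=J\big(\pa_iv_j\pa_jv_i+(\pa_iv_i)^2\big)+2(N\cdot\pa_iv)\pa_zv_i .$$
The last condition comes from $\eps\Delta u_3=-\eps\pa_i\pa_3u_i$ on the bottom. Define the capillary pressure by
$$\nabla\cdot E\nabla q_\sigma=0,\qquad q_\sigma|_\Sigma=-\sigma H,\qquad (E\nabla q_\sigma)_3|_{\Sigma_b}=0 .$$

\begin{prop}
We have
\begin{gather}
\|\nabla q\|_{6,\infty}+\|\pa_z^2q\|_{3,\infty}\ls1,\label{qlow}\\
\|\lambda^{1/2}\nabla(q-q_\sigma)\|_{m-1}+\eps\|\lambda^{1/2}\nabla S_{nn}\|_{m-1}\ls\G+\D,\label{qhigh}\\
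\|q_\sigma\|_{m-1/2}+\|\nabla q_\sigma\|_{m-3/2}\ls\sqrt\sigma,\qquad \|zq_\sigma\|_m+\|z\nabla q_\sigma\|_{m-1}\ls1,\label{qsig}\\
[\eps\Delta^\varphi v]_4\ls\sqrt\eps,\qquad [\pa_tv]_4\ls1,\qquad \|v\|_{6,\infty}\le C_0,\label{vt}\\
|\pa_ta|_{L^\infty}\ls1+\|\pa_t\pa_zv\|_3 .\label{at}
\end{gather}
\end{prop}

\begin{proof}
Suppose that $\nabla\cdot(E\nabla\pi+F)=f'$, with $\pi=g_1$ on $\Sigma$ and $(E\nabla\pi+F)_3=g_2$ on $\Sigma_b$. Subtract $(1+z/b)e^{z\Lambda}g_1$ and test with $\p^2W^2$ applied to the difference. The commutator in \eqref{A3} gains $\Lambda^{-1/2}$, so it is absorbed by interpolation with the unweighted energy estimate. This gives
\begin{equation}\label{ell}
\|\p\pi\|_0+\|\p\nabla\pi\|_0\ls\|\p F\|_0+\|\p f'\|_{-1}+|\p g_1|_{1/2}+|\p g_2|_{-1/2}+\|\nabla\pi\|_{2,\infty}\|\p\nabla\eta\|_0 .
\end{equation}
For $\p=\Lambda^7$ the last term is not needed, by \eqref{coer}.

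To avoid high derivatives of $\pa_zv$, put $\phi_i=N\cdot\pa_iv$, which vanishes on $\Sigma_b$, and write
$$\phi_i\pa_zv_i=\pa_zT_{\phi_i}v_i-T_{\pa_z\phi_i}v_i+T_{\pa_zv_i}\phi_i .$$
Thus \eqref{qeq} has the above form, with $\|\p F\|_0+\|\p f'\|_{-1}\ls\|\p v\|_0+\|\p\nabla\eta\|_{-1}$.

Taking $\p=\Lambda^7$ and using \eqref{vlow} gives $\|\nabla q\|_7\ls1$. The equation then gives $\|\pa_z(E\nabla q)_3\|_5\ls1$. By \eqref{trace}, both $\nabla_yq$ and $(E\nabla q)_3$ are bounded in $\|\cdot\|_{6,\infty}$. Solving the equation for $\pa_z^2q$ completes \eqref{qlow}. The same argument applies to $q_\sigma/\sigma$.

The product rules and $\eps\lambda\le1$ give the bound on $\nabla S_{nn}$ in \eqref{qhigh}. The rest of \eqref{qhigh} is \eqref{ell} with $\p=\lambda^{1/2}\Lambda^{m-1}$. The first bound in \eqref{qsig} is \eqref{ell} with $\p=\Lambda^{m-3/2}$, since $\sigma|H|_{m-1}\ls\sqrt\sigma$. For the second, use $\p=\Lambda^{m-1}$ and $\pi=zq_\sigma$. Here $F=-q_\sigma Ee_3$, $f'=(E\nabla q_\sigma)_3$ and $g_1=g_2=0$.

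The first bound in \eqref{vt} follows from $\N\le M$ and \eqref{etalow}, and the second from the momentum equation. Since $\rho$ decreases, $\|v(t)-v_0\|_4\ls T$. Interpolating with the bound in $\|\cdot\|_m$ and using \eqref{trace}, we get $\|v(t)-v_0\|_{6,\infty}\le1$ for small $T$.

Finally, differentiate \eqref{qeq} in time, and put $Y=1+\|\pa_t\pa_zv\|_3$. By \eqref{etaeq} and \eqref{vt}, we have $\|\pa_tE\|_{6,\infty}\ls1$ and $\|\pa_tv\|_{7/2,\infty}+\|\pa_tf\|_2\ls Y$. The unweighted elliptic estimate with two horizontal derivatives bounds $\nabla\pa_tq$ in $L^2_zH^2$ by $C_MY$. The equation then bounds $\pa_z\pa_t(E\nabla q)_3$ in $L^2_zH^1$. So the traces of $\pa_t(E\nabla q)_3$ and $\nabla_y\pa_tq$ are bounded by $C_MY$ in $H^{3/2}\subset L^\infty$, which proves \eqref{at}.
\end{proof}

\section{Normal derivative estimates}\label{secnormal}

\begin{prop}\label{normal}
We have
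$$[\pa_zv]_5+\sqrt\eps[\pa_z^2v]_4\le C_0,\qquad \sup_I\frac1{|I|}\int_0^T\!\!\int_I|\pa_t\pa_zv|_3^2\,dz\,dt\ls1 .$$
In particular $|\pa_ta|_{L^\infty}\le\ff$.
\end{prop}

\begin{proof}
Let $B=\pa_3v$ and $\mathbf t_i=e_i+\pa_i\eta\,e_3$, and set
$$w_i=2S^\varphi v\,N\cdot\mathbf t_i+2\kappa\frac zb v_i=|N|^2B\cdot\mathbf t_i+(N_y\cdot\nabla_yv)\cdot\mathbf t_i+N\cdot\pa_iv+2\kappa\frac zbv_i .$$
The boundary conditions say that $w=0$ on $\pa\Omega$. Since $N\cdot B=-\nabla_y\cdot v_y$, the vector $B$ is a linear combination of $w$, $\nabla_yv$ and $zv$, with coefficients analytic in $\nabla_y\eta$.

Write $w=\mathbf c:\mathbf G+2\kappa(z/b)v_y$, where $\mathbf G=\nabla^\varphi v$ and $\mathbf c$ is a polynomial in $\nabla_y\eta$. From $(D-\eps\Delta^\varphi)\mathbf G=-\mathbf G^2-(\nabla^\varphi)^2q$ we get
\begin{align*}
(D-\eps\Delta^\varphi)w={}&-\mathbf c:\mathbf G^2-2N\cdot\nabla_y\nabla^\varphi q+(D\mathbf c-\eps\Delta^\varphi\mathbf c):\mathbf G\\
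&-2\eps\nabla^\varphi\mathbf c\cdot\nabla^\varphi\mathbf G+\frac{2\kappa}b(D-\eps\Delta^\varphi)(zv_y).
\end{align*}
By \eqref{vlow}, \eqref{etalow} and \eqref{qlow}, this can be written as
\begin{equation}\label{weq}
Dw-\eps\nabla\cdot(\mathbf g\nabla w)=F,\qquad \mathbf g=E/J,\qquad |F|_5\le C_M(1+|w|_5)+C_0\sqrt\eps|\nabla w|_5,
\end{equation}
for each $(t,z)$. The last constant is $C_0$ because the coefficients of $\nabla w$ depend only on $\eta$.

Let $\varpi=\eps^{-1/2}e^{-|z-z_0|/\sqrt\eps}$. Then $\sqrt\eps|\varpi'|\le\varpi$ and $[f]_s^2\simeq\sup_{z_0}\int\varpi|f|_s^2\,dz$. Pair \eqref{weq} with $\varpi w$ in the product $(\cdot,\cdot)_5$ of \eqref{coer}, and treat the transport term as in \eqref{transport}. This gives
\begin{equation}\label{w1}
\int\varpi|w(t)|_5^2\,dz+\eps\int_0^T\!\!\int\varpi|\nabla w|_5^2\,dz\,dt\le C_0+C_MT .
\end{equation}

Next, move all terms except $\pa_tw$ and $\eps\mathbf g_{33}\pa_z^2w$ to the right:
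$$\mathbf g_{33}^{-1}\pa_tw-\eps\pa_z^2w=F',\qquad |F'|_4\le C_M(1+|w|_5)+C_0\sqrt\eps|\nabla w|_5 .$$
Pair this with $\varpi\pa_tw$ in the product $(\cdot,\cdot)_4$. Using \eqref{w1} and $\rho'\le0$, we obtain
$$\eps\int\varpi|\pa_zw(t)|_4^2\,dz+\int_0^T\!\!\int\varpi|\pa_tw|_4^2\,dz\,dt\le C_0+C_MT .$$
Take the supremum over $z_0$. The proposition follows on expressing $\pa_zv=JB$ through $w$ and using \eqref{etalow}, \eqref{vt} and \eqref{at}.
\end{proof}

\section{Horizontal estimates}\label{sechor}

\subsection{Equations satisfied by the good unknowns}

Set
\begin{gather*}
v^\flat=v-T_B\eta,\qquad q_1=q-q_\sigma-2\eps S_{nn}-T_{\pa_3q}\eta,\qquad U=T_Pv-T_{PB}\eta,\\
\bT=2\eps(S^\varphi v-S_{nn}\mathrm{Id})P^t,\qquad \Theta=\pa_th+\nabla_y\cdot T_{v_y}h .
\end{gather*}
By Proposition \ref{normal} and \eqref{uloc2},
\begin{equation}\label{flat}
\|v^\flat-v\|_m\le C_0\|\nabla\eta\|_{m-1},\qquad \sqrt\eps\|\nabla(v^\flat-v)\|_m\ls1,
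\end{equation}
and the first bound also holds with a factor $\lambda^{1/2}$ on both sides. By \eqref{qhigh} and the boundary conditions,
\begin{equation}\label{q1}
\|\lambda^{1/2}\nabla q_1\|_{m-1}\ls\G+\D,\quad q_1|_\Sigma=T_ah,\quad \bT e_3|_\Sigma=0,\quad \bT e_3|_{\Sigma_b}=2\kappa\eps v .
\end{equation}

\begin{lem}
With the divergence of $\bT$ taken row by row,
\begin{gather}
Dv^\flat+(\nabla_y+T_\nu\pa_z)(q_\sigma+q_1)=J^{-1}\nabla\cdot\bT+O_m(\G+\D+\ff),\label{mom}\\
\nabla\cdot U=0,\qquad U_3|_\Sigma=\Theta,\qquad U_3|_{\Sigma_b}=0,\qquad U=T_Pv^\flat+O_{m+2}(1).\label{flux}
\end{gather}
\end{lem}

\begin{proof}
Let $\tilde q=q-2\eps S_{nn}$ and $Z=\nabla^\varphi\tilde q$, so that $Dv+Z=J^{-1}\nabla\cdot\bT$. The chain rule gives
$$\nabla\tilde q=Z+Z_3\nabla\eta=Z+T_{\nabla\eta}Z_3+T_{Z_3}\nabla\eta .$$
By \eqref{qlow} and $\eps\|\nabla\eta\|_m\ls1$, it follows that $\nabla(q_\sigma+q_1)=Z+T_{\nabla\eta}Z_3+O_m(1)$. The inverse of the matrix $Z\mapsto Z+Z_3\nabla\eta$ is $J^{-1}P^t$, and $\|Z\|_{m-2}\ls\G+\D$. So \eqref{A2} yields
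$$Z=(\nabla_y+T_\nu\pa_z)(q_\sigma+q_1)+O_m(\G+\D).$$

Next,
$$DT_B\eta=T_Bv_3+T_{\pa_tB}\eta+[v_y\cdot\nabla_y,T_B]\eta .$$
The commutator is $O_m(1)$, by splitting the products and using \eqref{A1} and \eqref{A2}. For the middle term, partition $(-b,0)$ into intervals $I$ of length comparable to $\sqrt\eps$. Proposition \ref{normal}, \eqref{uloc2} and \eqref{etasup} give
$$\int_0^T\|T_{\pa_tB}\eta\|_m^2\ls\sum_I|I|\sup_t\sup_I|\eta|_m^2\ls1 .$$
This proves \eqref{mom}.

Since $PB=(\pa_zv_y,-\nabla_y\cdot v_y)$, we have the exact identity
$$U=Pv-(\pa_zT_{v_y}\eta,\,-\nabla_y\cdot T_{v_y}\eta).$$
It gives the first three statements of \eqref{flux}. The last one is \eqref{A2}.
\end{proof}

\subsection{The capillary pressure}

In this section all symbols are evaluated at $z=0$. Let $|\xi|_h=|\xi-(n\cdot\xi)n|$ be the length of $\xi$ in the metric of the surface. Set
$$d=\frac{|\xi|_h-i\,n\cdot\xi}{|\nu|},\qquad \bk=i\xi+d\nu=i(\xi-(n\cdot\xi)n)+|\xi|_hn,$$
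and $\sq=\Lambda^mWq_\sigma$, $\sv=\Lambda^mWv^\flat$. Then $\bk\cdot\bk=0$ and $|\bk|^2=2|\xi|_h^2$. By \eqref{qsig}, the following functions are bounded in the indicated unweighted spaces:
\begin{equation}\label{sq}
\sq\in L^2_zH^{-1/2},\qquad \nabla\sq\in L^2_zH^{-3/2},\qquad z\sq\in L^2,\qquad z\nabla\sq\in L^2_zH^{-1}.
\end{equation}
The next lemma is a weighted form of the factorization in \cite{ABZ}.

\begin{lem}\label{fact}
The function $\pa_z\sq-\Op(d)\sq$ is bounded by $C_M$ in $L^2_zH^{-1}$.
\end{lem}

\begin{proof}
Let $E^0=E|_\Sigma$ and $F=E^0\nabla\sq-\Lambda^mW(E\nabla q_\sigma)$. Then $\nabla\cdot(E^0\nabla\sq-F)=0$. The function $F$ is bounded in $L^2_zH^{-1}$, by \eqref{A1}, \eqref{A3}, \eqref{sq} and $\|(E-E^0)/z\|_{3,\infty}\ls1$. Put
$$Y=(E^0\nabla\sq-F)_3-\Op(E^0_{33}d+iE^0_{3j}\xi_j)\sq .$$
Modulo bounded terms in $L^2_zH^{-1}$, we have $Y=E^0_{33}(\pa_z\sq-\Op(d)\sq)$.

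The symbol $E^0_{33}d+iE^0_{3j}\xi_j$ is real, and $\bk\cdot\bk=0$ reads $E^0_{33}d^2+2iE^0_{3j}\xi_jd=E^0_{ij}\xi_i\xi_j$. Substituting for $\pa_z\sq$ in the equation, we find that $\pa_zY+\Op(\bar d)Y$ is bounded in $L^2_zH^{-2}$. Also $Y$ is bounded in $L^2_zH^{-3/2}$. Since $\operatorname{Re}d\ge c_0|\xi|$, the energy estimate in $H^{-3/2}$ for $(z+b)Y$ bounds this function in $L^2_zH^{-1}$. By \eqref{sq}, $zY$ is bounded in the same space, and hence so is $Y$.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{top}
In either case of Theorem \ref{main},
$$\sup_{[0,T]}\big(\|v\|_m^2+\|\beta\nabla\eta\|_m^2+|h|_m^2+\sigma|h|_{m+1}^2\big)+\int_0^T\D^2\le C_0 .$$
\end{prop}

\begin{proof}
Since $m$ is even, $A=|\xi|_h^m$ is a polynomial in $\xi$ whose coefficients depend only on $(t,y)$. Consider the differential operators with symbols $A$, $-i\pa_{\xi_j}A$ and $\pa_{y_j}A$, with the coefficients on the left. Let $\A$, $\A^{(j)}$ and $\A_{(j)}$ be these operators applied after $W$. By ellipticity, $|f|_m\le C_0(|\A f|_{L^2}+|f|_{L^2})$. Set
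$$V=\A v^\flat,\qquad \zeta=\A h .$$
We apply $\A$ to \eqref{mom} and pair with $JV$. The letter $\R$ denotes any term such that, for every $\theta>0$,
$$|\R|\le\theta\D^2+C_{M,\theta}(\G^2+K+\ff).$$
The error term in \eqref{mom} contributes such a term. By interpolation, so does $(1+\D)\D'$, where $\D'=1+\sqrt\eps\|\nabla v\|_{m-1/2}$.

\emph{Step 1: the material derivative.} By \eqref{A1} and \eqref{A3},
$$\A Dv^\flat=DV+K\A\lambda v^\flat+r,\qquad \|\lambda^{-1/2}r\|\ls\G .$$
The commutator of $\lambda^{1/2}$ with a coefficient gains a factor $\lambda^{-1/2}$. Using also $DJ=-J\nabla_y\cdot v_y$, we get
\begin{equation}\label{s1}
\langle\A Dv^\flat,JV\rangle\ge\frac12\dt\int_\Omega J|V|^2+c_0K\|\lambda^{1/2}v^\flat\|_m^2+\R .
\end{equation}
In the same way, on $\Sigma$,
\begin{equation}\label{kin}
\A\Theta=D\zeta+K\A\lambda h+r,\qquad |\lambda^{-1/2}r|_{H^k}\ls|\lambda^{1/2}h|_{m+k}\quad(k=0,1).
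\end{equation}
By \eqref{flux} and the normal trace theorem, $|\Theta|_{m-1/2}\ls1$ and $|\lambda^{1/2}\Theta|_{m-1/2}\ls\G$.

\emph{Step 2: the viscous term.} Write
$$J^{-1}\nabla\cdot\bT=\nabla\cdot T_{1/J}\bT-T_{\nabla(1/J)}\bT+T_{\nabla\cdot\bT}(J^{-1}-1).$$
We have $\|\bT\|_m\ls\sqrt\eps(1+\D)$ and $[\nabla\cdot\bT]_2\ls\sqrt\eps$. By \eqref{uloc2}, the last term, differentiated $m$ times with the weight and paired with a function $\phi$, is at most $C_M\sqrt\eps\|\nabla\eta\|_m\|\phi\|_\eps\ls\|\phi\|_\eps$. We integrate the first term by parts. By \eqref{q1} there is no contribution from $\Sigma$. Hence
\begin{equation}\label{dual}
|\langle\Lambda^mW(J^{-1}\nabla\cdot\bT),\phi\rangle|\ls(1+\D)\|\phi\|_\eps .
\end{equation}

For the pairing with $JV$, the term on $\Sigma_b$ is at most $C_M\eps|v|_m^2\ls1+\D$. So the same decomposition and \eqref{A3} give $-\langle\A\bT,\nabla V\rangle+\R$. By \eqref{A1}, \eqref{A3} and \eqref{flat},
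$$\sqrt\eps\|\A\nabla^\varphi v-\nabla^\varphi V\|\ls\D',\qquad \big\|\A\bT-2\eps\big(S^\varphi V-(\A S_{nn})\mathrm{Id}\big)P^t\big\|\ls\sqrt\eps\,\D'.$$
In particular $\sqrt\eps\|\nabla^\varphi\cdot V\|\ls\D'$. Korn's inequality \eqref{korn} now yields
\begin{equation}\label{s2}
\langle\A(J^{-1}\nabla\cdot\bT),JV\rangle=-2\eps\int_\Omega J|S^\varphi V|^2+\R\le-c_0\D^2+\R .
\end{equation}

\emph{Step 3: the pressure.} By \eqref{flux}, every function $\phi$ satisfies
\begin{equation}\label{green}
\int_\Sigma\phi\,\A\Theta=\langle\nabla\phi,\A U\rangle+\langle\phi,\A_{(j)}U_j\rangle .
\end{equation}
Let $\pi$ be $q_1$ or $q_\sigma$. Expand $\A T_\nu\pa_z\pi$ and $\A T_Pv^\flat$ by \eqref{A4}. The remainders contribute at most $C_M\|\lambda^{-1/2}\delta\nabla\pi\|_m\G$. By \eqref{symb}, \eqref{qsig} and \eqref{q1}, this is a term $\R$ for both choices of $\pi$.

Now use \eqref{green} with $\phi=\A\pi$. In the terms containing $\A_{(j)}$, we may replace $T_J$ by $J$ and move it outside, at a cost $C_M\|\pi\|_{m-1/2}$. The result is
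\begin{equation}\label{s3}
\langle\A(\nabla_y+T_\nu\pa_z)\pi,JV\rangle=\int_\Sigma\A\pi\,\A\Theta+\mathcal B(\pi)+\R,
\end{equation}
where
\begin{align*}
\mathcal B(\pi)={}&\langle\pa_j\nu\,\A^{(j)}\pa_z\pi,JV\rangle-\langle\A\nabla\pi,\pa_jP\,\A^{(j)}v^\flat\rangle\\
&-\langle\A_{(j)}\pi,JV_j\rangle-\langle\A\pi,J\A_{(j)}v^\flat_j\rangle .
\end{align*}
By \eqref{q1}, $\mathcal B(q_1)=\R$. In case (a), Lemma \ref{hlem} gives
\begin{equation}\label{gravA}
\Big|\int_\Sigma\A T_ah\,\A\Theta\Big|\ls|\lambda^{-1/2}h|_{m+1/2}|\lambda^{1/2}\Theta|_{m-1/2}\ls\G^2 .
\end{equation}
In case (b), $\lambda=1$ and $\A T_ah-a\zeta$ is bounded in $H^1$. By \eqref{kin} and Proposition \ref{normal},
\begin{equation}\label{gravB}
\int_\Sigma\A T_ah\,\A\Theta=\frac12\dt\int_\Sigma a\zeta^2+\R,
\end{equation}
and $c_0\le a\le C_0$ for small $T$.

\emph{Step 4: surface tension.} Let $\bM$ be the Jacobian matrix of $x\mapsto x/\sqrt{1+|x|^2}$ at $\nabla_yh$. Then $\ell:=\bM\xi\cdot\xi=|\xi|_h^2/|N|$. Introduce the real derivation
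$$Xf=A^{-1}(\pa_\xi A\cdot\pa_yf-\pa_yA\cdot\pa_\xi f),$$
which satisfies $X|\xi|_h=0$. By \eqref{A6}, \eqref{A4} and $\sqrt\sigma\delta\le\Lambda^{-3/2}$, we have on $\Sigma$
$$\A q_\sigma=-\sigma\nabla_y\cdot(\bM\nabla_y\zeta)+\sigma\Op(-iA\,X\ell)Wh$$
modulo a bounded term in $H^{1/2}$. Moreover, $X\ell=-\ell X\log|N|$, and $\sq=\sigma\Op(\ell\Lambda^m)Wh$ on $\Sigma$ modulo a bounded term in $H^{-1/2}$. So the last term above may be replaced by the trace of
$$\phi=\Op(i\Lambda^{-m}A\,X\log|N|)\sq .$$
By \eqref{kin} and \eqref{green},
\begin{equation}\label{s4}
\int_\Sigma\A q_\sigma\,\A\Theta\ge\frac\sigma2\dt\int_\Sigma\bM\nabla_y\zeta\cdot\nabla_y\zeta+c_0K\sigma|\lambda^{1/2}h|_{m+1}^2+\langle\nabla^\varphi\phi,JV\rangle+\R .
\end{equation}

It remains to treat $\mathcal B(q_\sigma)+\langle\nabla^\varphi\phi,JV\rangle$. This is a bilinear form of order zero in $\sq\in L^2_zH^{-1/2}$ and $\sv\in L^2$, so it loses half a derivative. We freeze its coefficients at $z=0$. The error is bounded, by \eqref{sq}, because the change of each coefficient is $z$ times a function bounded in $\|\cdot\|_{2,\infty}$. We then replace $\pa_z\sq$ by $\Op(d)\sq$, using Lemma \ref{fact}.

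After removing the common factor $-iA^2\Lambda^{-2m}$, the principal symbols of the five terms are, in order,
$$Jd\,X\nu,\qquad i\xi\,XJ+d\,XN,\qquad iJX\xi,\qquad iJX\xi,\qquad -J(X\log|N|)\bk .$$
Since $N=J\nu$, we obtain
\begin{gather*}
\mathcal B(q_\sigma)+\langle\nabla^\varphi\phi,JV\rangle=\langle\Op(\br)\sq,\sv\rangle+\R,\\
\br=-iA^2\Lambda^{-2m}J\big[2(iX\xi+dX\nu)-(X\log|\nu|)\bk\big].
\end{gather*}

We claim that $\bar\bk\cdot\br$ is real. We have $iX\xi+dX\nu=X\bk-\nu Xd$, and $\operatorname{Re}(\bar\bk\cdot X\bk)=X|\xi|_h^2=0$. Also $\bar\bk\cdot\nu=|\xi|_h|\nu|$ and $\operatorname{Re}d=|\xi|_h/|\nu|$. Therefore
$$2\operatorname{Re}\big(\bar\bk\cdot(iX\xi+dX\nu)\big)=-2|\xi|_h^2|\nu|\,X(1/|\nu|)=|\bk|^2X\log|\nu|,$$
which proves the claim. Consequently the matrix symbol
$$\mathcal K=\frac{\br\bk^*+\bk\br^*}{|\bk|^2}-\frac{(\bar\bk\cdot\br)\,\bk\bk^*}{|\bk|^4}$$
is Hermitian, has order $-1$, and satisfies $\mathcal K\bk=\br$. Let $\mathbb K$ be the self-adjoint part of $\Op(\mathcal K)$. It does not depend on $z$, and $\pa_t\mathbb K$ is bounded by \eqref{etaeq}.

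By \eqref{mom} and Lemma \ref{fact},
$$\pa_t\sv=-\Op(\bk)\sq+\Lambda^mW(J^{-1}\nabla\cdot\bT)+r,\qquad \|r\|_{L^2_zH^{-1}}\ls K+\G+\D+\ff .$$
Pair this with $\mathbb K\sv$, which is bounded in $L^2_zH^1$ and satisfies $\|\mathbb K\sv\|_\eps\ls\D'$. By \eqref{dual},
\begin{equation}\label{s5}
\langle\Op(\br)\sq,\sv\rangle=-\frac12\dt\langle\mathbb K\sv,\sv\rangle+\R .
\end{equation}

\emph{Step 5: conclusion.} Let
$$\mathcal H=\int_\Omega J|V|^2+\sigma\int_\Sigma\bM\nabla_y\zeta\cdot\nabla_y\zeta-\langle\mathbb K\sv,\sv\rangle+\|\beta\nabla\eta\|_m^2,$$
and add $\int_\Sigma a\zeta^2$ to it in case (b). We have $|\langle\mathbb K\sv,\sv\rangle|\le C_0\|v^\flat\|_{m-1/2}^2$, and the $L^2$ norms of $v^\flat$ and $h$ are at most $C_0$. By interpolation, ellipticity, \eqref{flat} and Lemma \ref{hlem},
$$\|v\|_m^2+\|\beta\nabla\eta\|_m^2+|h|_m^2+\sigma|h|_{m+1}^2\le C_0(\mathcal H+C_0),\qquad \mathcal H(0)\le C_0 .$$
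Combine \eqref{etahigh}, \eqref{s1}, \eqref{s2} and \eqref{s3}--\eqref{s5}. For $\theta$ small and $K$ large,
$$\dt\mathcal H+c_0\D^2+c_0K\G^2\le C_M(\G^2+K+\ff).$$
Fix $K\ge C_M/c_0$, and then take $T$ so small that $C_M(KT+\int_0^T\ff)\le1$. Integration in time finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Note that $\beta\ge\Lambda^{-1}+\sqrt\eps$. By \eqref{etalow} and Propositions \ref{normal} and \ref{top}, the bound $\N(T)\le M$ implies $\N(T)\le C_0$, provided that $K=K_M$ and $T\le\min(T_M,\rho_0/(2K_M))$. Here $C_0$ is independent of $M$, and we may assume that $\N(0)\le C_0$. Choose $M=2C_0$ and $c=\min(T_M,1/(2K_M))$. For a regular solution $\N$ is continuous in time, so the theorem follows by a continuity argument. \qed

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

\subsection{Equations satisfied by the difference of two solutions}

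Let $(v,\eta,q)$ and $(v',\eta',q')$ be regular solutions with the same $\eps,\sigma$, with data bounded as in \eqref{data}, and with $\N_0(T)\le M$. For small $T$, both satisfy the estimates of Sections \ref{secη}--\ref{secnormal}, applied with $\mu=1$. Those estimates did not use the sign of $a$. From now on norms are unweighted, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are taken with the measure $J\,dy\,dz$. Set
$$\psi=\eta-\eta',\qquad \zeta=\psi|_\Sigma,\qquad B^*=P^{-1}P'B',\qquad V=v-v'-B^*\psi .$$
Then $PV=Pv-P'v'-(\pa_z(\psi v'_y),-\nabla_y\cdot(\psi v_y'))$. Hence, exactly,
\begin{equation}\label{Vkin}
\nabla\cdot(PV)=0,\qquad N\cdot V=\pa_t\psi+\nabla_y\cdot(v_y'\psi).
\end{equation}
We have $H-H'=\nabla_y\cdot(\bM\nabla_y\zeta)$, where $\bM$ is now the average of the matrix of Step 4 over the segment from $\nabla_yh'$ to $\nabla_yh$. Define
\begin{align*}
\fa(\zeta,\zeta_1)&=\int_\Sigma\big(a'\zeta\zeta_1+\sigma\bM\nabla_y\zeta\cdot\nabla_y\zeta_1\big),\\
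\dd(V,\phi)&=2\eps\langle S^\varphi V,S^\varphi\phi\rangle+2\kappa\eps\int_{\Sigma_b}V\cdot\phi+C_M\langle V,\phi\rangle .
\end{align*}
We write $\fa(\zeta)$ and $\dd(\phi)$ for the quadratic forms. By \eqref{korn}, the constant can be chosen so that $\|\phi\|_\eps^2\ls\dd(\phi)\ls\|\phi\|_\eps^2$.

\begin{lem}\label{diff}
If $\nabla\cdot(P\phi)=0$ and $\phi_3|_{\Sigma_b}=0$, then
$$\big|\langle D'V,\phi\rangle+\dd(V,\phi)+\fa(\zeta,N\cdot\phi)\big|\ls\|V\|\|\phi\|+\ff\|\psi\|_\eps\|\phi\|_\eps .$$
\end{lem}

\begin{proof}
For any two functions, $\nabla^\varphi f-\nabla^{\varphi'}f'=\nabla^\varphi(f-f')-(\pa_zf'/J')\nabla^\varphi\psi$. Let $S,S'$ be the two symmetric gradients, and let $Q=q-q'-\psi\,\pa_zq'/J'$. Subtracting the momentum equations gives
$$D'V+\nabla^\varphi Q-2\eps\nabla^\varphi\cdot(S-S')=-\psi D'B^*+O\big(|V|+|\psi|+\eps|\nabla S'||\nabla\psi|\big).$$
Here $S-S'=S^\varphi V+O(|\nabla\psi|+|\nabla B^*||\psi|)$. On $\Sigma$,
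$$QN-2\eps(S-S')N=\big(a'\zeta-\sigma\nabla_y\cdot(\bM\nabla_y\zeta)\big)N+2\eps(S'-S'_{nn}\mathrm{Id})(N-N').$$
Test with $\phi$. The last boundary term contributes at most $C_M\eps|\zeta|_{H^{1/2}}|\phi|_{H^{1/2}}$. The terms with $\nabla S'$ and $\nabla B^*$ are handled by \eqref{uloc2}.

It remains to treat $\psi D'B^*$. Let $F=\eps\Delta^{\varphi'}v'$. Then $D'B^*=\mathbf c\,\pa_zF+O(1)$, where the matrix $\mathbf c$ is Lipschitz. Integrate by parts in $z$. By \eqref{vt} and \eqref{uloc2}, the interior term is at most $C_M\|\psi\|_\eps\|\phi\|_\eps$. The boundary term is at most $C_M\eps^{-1/2}|F|_{L^\infty(\Sigma)}\|\psi\|_\eps\|\phi\|_\eps$. Finally, $\pa_zF-\pa_t\pa_zv'$ is bounded in $L^\infty_zH^2$. So \eqref{vt} and Proposition \ref{normal}, applied on the top interval $I$, give $\eps^{-1/2}|F|_{L^\infty(\Sigma)}\le\ff$.
\end{proof}

We also need a displacement field $\Xi$. Let $\mathbf X=P\Xi$ solve
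$$\pa_t\mathbf X+v_y'\cdot\nabla\mathbf X-\mathbf X\cdot\nabla v_y'+(\nabla\cdot v_y')\mathbf X=PV,$$
with initial data such that $\nabla\cdot\mathbf X=0$ and $\mathbf X_3=\psi$. By \eqref{Vkin}, both properties persist. Thus
\begin{equation}\label{Xi}
D'\Xi=V+\mathbf m\Xi,\qquad \|\mathbf m\Xi\|\ls\|\Xi\|,\qquad \|\mathbf m\Xi\|_\eps+\|\psi\|_\eps\ls\|\Xi\|_\eps .
\end{equation}
Here the matrix $\mathbf m$ is bounded, and we applied \eqref{uloc2} to $\sqrt\eps\nabla\mathbf m$. By the trace theorems, \eqref{Vkin} and Proposition \ref{normal},
\begin{gather}
|\zeta|_{H^{-1/2}}\ls\|\Xi\|,\qquad \sqrt\eps|\zeta|_{H^{1/2}}\ls\|\Xi\|_\eps,\label{ztr}\\
\Big|\frac12\dt\fa(\zeta)-\fa(\zeta,N\cdot V)\Big|\le\ff\big(|\zeta|_{L^2}^2+\sigma|\nabla_y\zeta|_{L^2}^2\big).\label{aeq}
\end{gather}

\subsection{An invariant cone}

\begin{prop}\label{cone}
Let $\gamma_0=\theta\mu_*$, with $\theta\in(0,1)$ fixed, and set
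$$\F_0=\big(\|V-\gamma_0\Xi\|^2+\gamma_0^2\|\Xi\|^2+\gamma_0\dd(\Xi)+\fa(\zeta)\big)\big|_{t=0}.$$
Suppose that $T$ and $1/\mu_*$ are small in terms of $M$ and $\theta$. If $\F_0<0$, then $|\F_0|e^{\gamma_0T}\ls1$.
\end{prop}

\begin{proof}
Constants may depend on $\theta$. Let $\ff_1=1+\ff+\ff^2/\gamma_0$, and let $C_1$ be a large constant depending on $M$. Define $\alpha$ and $\gamma$ by
$$\dot\alpha=C_1\ff_1-\gamma_0\alpha,\qquad \dot\gamma=-2\gamma_0\alpha\gamma,\qquad \alpha(0)=0,\qquad \gamma(0)=\gamma_0 .$$
By the smallness assumption, $\alpha+\int_0^t\gamma_0\alpha=C_1\int_0^t\ff_1\le1/8$. So $0\le\alpha\le1/8$ and $\gamma_0/2\le\gamma\le\gamma_0$. Set
$$Y=V-\gamma\Xi,\qquad \Q=\gamma^2\|\Xi\|^2+\gamma\dd(\Xi),\qquad \F=\|Y\|^2+(1-\alpha)\Q+\fa(\zeta).$$

We first show that, as long as $\F\le0$,
\begin{equation}\label{PQ}
\|Y\|^2+|\zeta|_{L^2}^2+\sigma|\nabla_y\zeta|_{L^2}^2\ls\Q .
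\end{equation}
The left side is at most $C_M|\zeta|_{L^2}^2$. We use \eqref{ztr}. If $\eps=\mu_*^{-3}$, then
$$|\zeta|_{L^2}^2\le|\zeta|_{H^{-1/2}}|\zeta|_{H^{1/2}}\ls\gamma^{-3/2}\eps^{-1/2}\Q\ls\Q .$$
If $\sigma=\mu_*^{-4}$, then
$$|\zeta|_{L^2}^2\le|\zeta|_{H^{-1/2}}^{4/3}|\zeta|_{H^1}^{2/3}\ls\Q^{2/3}(\sigma|\zeta|_{H^1}^2)^{1/3}.$$
In both cases \eqref{PQ} follows.

Let $\mathcal C=\gamma^2\langle Y,\Xi\rangle+\gamma\dd(Y,\Xi)$. Apply Lemma \ref{diff} with $\phi=Y$, and use \eqref{Xi}, \eqref{aeq} and $\|\psi\|_\eps^2\ls\Q/\gamma_0$. While $\F\le0$, we get
\begin{align*}
\frac12\dt\big(\|Y\|^2+\fa(\zeta)\big)&\le\gamma\fa(\zeta)-\gamma\|Y\|^2-\frac12\dd(Y)-\mathcal C-\dot\gamma\langle\Xi,Y\rangle+C_M\ff_1\Q,\\
\frac12\dt\Q&\le\gamma\Q+\mathcal C-\gamma_0\alpha\Q+C_M\Q .
\end{align*}
Moreover,
$$\alpha|\mathcal C|\le\tfrac12\big(\gamma\|Y\|^2+\dd(Y)+\gamma_0\alpha^2\Q\big),\qquad |\dot\gamma\langle\Xi,Y\rangle|\le\gamma\|Y\|^2+2\gamma_0\alpha^2\Q .$$
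Adding these inequalities, with the factor $1-\alpha$ on the one for $\Q$, gives
$$\frac12\dt\F\le\gamma\F+\Big[\Big(C_M-\frac{C_1}2\Big)\ff_1+\gamma_0\alpha\Big(\frac72\alpha-\frac12\Big)\Big]\Q\le\gamma\F,$$
if $C_1=2C_M$. So $\F$ stays negative and $\F(T)\le e^{\gamma_0T}\F_0$. On the other hand, $-\F\ls|\zeta|_{L^2}^2\ls1$.
\end{proof}

\subsection{The initial data}

Take $0\ne\vartheta\in C_c^\infty(-b,0)$ and $G=e^{-|y|^2}$, and set
$$v_0=L\,\vartheta(z)(-\pa_2G,\pa_1G,0).$$
Let the primed solution have the data $(v_0,0)$. By \eqref{qeq}, at $t=0$,
$$\widehat{\pa_zq'}(\xi,0)=2L^2\,\widehat{\det\nabla^2G}(\xi)\int_{-b}^0\vartheta^2\,\frac{\cosh(|\xi|(z+b))}{\cosh(|\xi|b)}\,dz .$$
So $\pa_zq'|_\Sigma$ is a nonzero Schwartz function with mean zero, independent of $\eps$ and $\sigma$. Fix $L$ so large that $a'(0)<0$ somewhere. By density, there is a real Schwartz function $\chi$ with compact spectrum and $\int a'(0)\chi^2=-4$.

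Let $\vartheta_1$ be a smooth cutoff supported in $(-1,0]$ and equal to $1$ near $0$. With $\mu=\mu_*$, put
$$k=\theta\mu^2,\qquad \iota=\mu^{-l-2m-7}e^{-\rho_0\mu},\qquad \Psi=\iota k^{-1}\chi(y)\sin(ky_1)\vartheta_1(kz),$$
and
$$\eta_0=-\pa_1\Psi,\qquad \mathbf X(0)=(\pa_z\Psi,0,-\pa_1\Psi).$$
When $\rho_M$ is small, the hypotheses force $\mu$ to be large. Then (i) holds, and $\eta_0$ and $v_0$ have disjoint supports. Therefore $(v_0,\eta_0)$ satisfies the divergence and boundary conditions, and $V(0)=0$.

Suppose that both data have regular solutions with $\N_0(T)\le M$, where $T=C_*\rho_0$. At $t=0$ we have, as $\mu\to\infty$,
$$\int a'\zeta^2=(-2+o(1))\iota^2,\quad |\nabla_y\zeta|_{L^2}^2\le Ck^2\iota^2,\quad \|\Xi\|^2\le Ck^{-1}\iota^2,\quad \|\nabla\Xi\|^2\le Ck\iota^2,$$
and $\Xi=0$ on $\Sigma_b$. Since $\sigma\mu^4\le1$ and $\eps\mu^3\le1$,
$$\F_0\le\big(-2+o(1)+C\theta+C_M\mu^{-1}\big)\iota^2\le-\iota^2 .$$
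Here $\theta$ is a small constant that does not depend on $M$. For $\rho_M$ small, Proposition \ref{cone} applies. Using $\log\mu\le\rho_0\mu$, it gives
$$\theta\mu C_*\rho_0\le\log C_M-2\log\iota\le(2l+4m+17)\rho_0\mu .$$
This is false for $C_*=(2l+4m+18)/\theta$, which proves (ii). \qed

\section{Proof of Theorem \ref{limit}}\label{seclimit}

By Theorem \ref{main} and Sections \ref{secη}--\ref{secnormal}, the functions $v$, $\nabla\eta$ and $\nabla q$ are uniformly Lipschitz in space. Also $\pa_tv$ and $\pa_t\nabla\eta$ are bounded in $L^\infty_tL^2$. Along a subsequence, $v$, $\eta$, $\nabla\eta$ and $\nabla_y^2h$ therefore converge locally uniformly, while $\nabla v$, $q$ and $\nabla q$ converge weakly. By \eqref{vt}, $\eps\Delta^\varphi v\to0$ in $L^2$. So the limit solves the Euler equations, with $q=gh-\sigma_0H$ on $\Sigma$. It inherits \eqref{vlow}, \eqref{etalow}, \eqref{qlow} and the bound on $\pa_ta$.

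It remains to show that two such limits coincide. Lemma \ref{diff} and \eqref{Xi}--\eqref{aeq} hold for them with $\eps=0$, and in the lemma $\ff$ is now constant. We take $\Xi(0)=0$, and we have $V(0)=0$.

In case (b), or if $\sigma_0>0$, the quantity $\|V\|^2+\fa(\zeta)+C\|\Xi\|^2$ controls $|\zeta|_{L^2}^2+\sigma_0|\nabla_y\zeta|_{L^2}^2$ for large $C$, by \eqref{ztr} and interpolation. Lemma \ref{diff} with $\phi=V$ and Gronwall's inequality show that it vanishes.

In case (a) with $\sigma_0=0$, we have $\mu\to\infty$. Hence $e^{\rho_0\Lambda^{1/2}/2}\zeta$ is bounded in $H^m$. For every $k\ge1$, it follows that $|\zeta|_{H^{1/2}}\ls k^2\|\Xi\|+e^{-\rho_0k/2}$. Since $|N\cdot V|_{H^{-1/2}}\ls\|V\|$, Lemma \ref{diff} and \eqref{Xi} give
$$\dt\big(\|V\|+k\|\Xi\|\big)\le C_Mk\big(\|V\|+k\|\Xi\|\big)+C_Me^{-\rho_0k/2}.$$
Letting $k\to\infty$ shows that $V=\Xi=0$ for $t<\rho_0/(2C_M)$. Finitely many repetitions cover $[0,T]$. \qed

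\appendix

\section{Weighted Sobolev spaces}\label{app}

A \emph{weight} is a product of fixed powers of $\Lambda$, $\lambda$, $\beta$, $\delta$ and $\Lambda^{-1}+\sqrt\eps$. The letter $\p$ denotes a nondecreasing weight with $\p\ge\Lambda^2$. The letter $\omega$ denotes a weight with $|d\log\omega/d\log\Lambda|\le2$.

Let $T_\phi f$ be the part of the product $\phi f$ in which the frequency of $\phi$ has smaller modulus than that of $f$. Then $\phi f=T_\phi f+T_f\phi$. For a coefficient of the form $c+\phi$ with $c$ constant, we set $T_{c+\phi}=c+T_\phi$, and its norm means $|c|$ plus the norm of $\phi$.

\begin{lem}
Uniformly in $\eps,\mu$ and $\rho\in[0,1]$,
\begin{gather}
|\p T_\phi f|_0\le C|\phi|_2|\p f|_0,\label{A1}\\
|\p(T_\phi T_\psi-T_{\phi\psi})f|_0\le C|\phi|_4|\psi|_4|\p f|_{-2},\label{A2}\\
|\omega(\p WT_\phi f-\phi\,\p Wf)|_{L^2}\le C|\phi|_6|\omega\p\lambda f|_{-1},\label{A3}\\
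\big|\omega\big(\pa^\alpha WT_\phi f-\phi\,\pa^\alpha Wf-\alpha_j\pa_j\phi\,\pa^{\alpha-e_j}Wf\big)\big|_{L^2}\le C|\phi|_6|\omega\delta f|_{|\alpha|}.\label{A4}
\end{gather}
In \eqref{A3}, $\p$ may be replaced by $\pa^\alpha$ on the left and by $\Lambda^{|\alpha|}$ on the right. Let $F$ be real analytic near a compact convex set that contains $0$ and the range of $\phi$, with $F(0)=0$. Then, with constants depending on $|\phi|_6$,
\begin{gather}
|\p F(\phi)|_0\le C|\p\phi|_0,\label{A5}\\
|F(\phi)-T_{F'(\phi)}\phi|_{s+2}\le C|\phi|_s\qquad(s\ge6).\label{A6}
\end{gather}
\end{lem}

\begin{proof}
Let $\xi'$ be the frequency of $f$ and $\xi$ the output frequency. The symbol $\lambda$ is subadditive, so $W(\xi)\le W(\xi')W(\xi-\xi')$. This and Young's inequality give \eqref{A1}. They also give \eqref{A2}, because the symbol of that expression vanishes when $|\xi'|$ exceeds the sum of the moduli of the other two frequencies.

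Next, $|\nabla\lambda|\le\delta$ and $\delta\ge\Lambda^{-3/2}$. Separating the cases $|\xi-\xi'|\le\langle\xi'\rangle/2$ and $|\xi-\xi'|>\langle\xi'\rangle/2$, we get
$$|W(\xi)-W(\xi')|\le C\langle\xi-\xi'\rangle^2\delta(\xi')W(\xi')W(\xi-\xi').$$
In the first region, apply Taylor's formula to $\p(\xi)$ or $\xi^\alpha$. In the second, use $\langle\xi'\rangle\le2|\xi-\xi'|$. Since $\omega(\xi)\le C\langle\xi-\xi'\rangle^2\omega(\xi')$, Young's inequality gives \eqref{A3} and \eqref{A4}.

For \eqref{A5}, write $\phi=\phi_1+\phi_2$, where $\phi_1$ has spectrum in a ball so large that $|\phi_2|_2$ is small. The function $\phi_1$ extends holomorphically to a strip of controlled width, with values close to the range of $\phi$. Cauchy's estimates give $|\p(F^{(k)}(\phi_1)-F^{(k)}(0))|_0\le Ck!\,r^{-k}|\phi|_{L^2}$, where $r>0$ depends only on $F$ and the compact set. The Taylor series of $F(\phi_1+\phi_2)$ is then summed with \eqref{A1}.

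The derivative $\pa_j$ of the function in \eqref{A6} is
$$T_{\pa_j\phi}\big(F'(\phi)-F'(0)\big)-T_{F''(\phi)\pa_j\phi}\phi .$$
By \eqref{A1} and \eqref{A5}, this proves \eqref{A6} with $s+1$ in place of $s+2$. Apply that result to $F'-F'(0)$ in the first term, and use \eqref{A2}, to gain the second derivative.
\end{proof}

Let $\mathbf g\ge c$ be a symmetric matrix with $|\mathbf g|_7\le C$, and let $3\le s\le7$. By \eqref{A1}, \eqref{A3} and interpolation, there is $C_1$ such that
\begin{equation}\label{coer}
(\mathbf gf,f)_s\ge\frac c2|f|_s^2,\qquad\text{where }(f,f')_s=\int_{\mathbb R^2}\big(\Lambda^sWf\cdot\Lambda^sWf'+C_1f\cdot f'\big).
\end{equation}

The fundamental theorem of calculus in $z$ gives
\begin{gather}
\|f\|_{(s+s')/2,\infty}^2\le C\|f\|_s\big(\|f\|_{s'}+\|\pa_zf\|_{s'}\big),\label{trace}\\
\|f\|_s\le C[f]_s,\qquad \|f\|_{s,\infty}\le C\big([f]_s+\sqrt\eps[\pa_zf]_s\big).\label{uloc}
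\end{gather}
Likewise, for a partition of $(-b,0)$ into intervals $I$ of length comparable to $\sqrt\eps$,
\begin{equation}\label{uloc2}
\sum_I|I|\sup_I|f|_s^2\le C\sum_I\int_I\big(|f|_s^2+\eps|\pa_zf|_s^2\big)dz,\qquad \|\phi f\|\le C[\phi]_2\|f\|_\eps .
\end{equation}
The second bound also holds for $\Lambda^sWT_\phi f$, with $\Lambda^sWf$ on the right.

We quote two standard tools. The first is Korn's inequality \cite[Proposition 2.9]{MR}, \cite[Lemma C.2]{WX}. If $1/J$, $\nabla\varphi$ and $\nabla^2\varphi$ are bounded, then
\begin{equation}\label{korn}
\|\nabla f\|^2\le C\big(\|S^\varphi f\|^2+\|f\|^2\big).
\end{equation}
The second is Bony's paradifferential quantization $\Op$ in $y$; see \cite{M}. For symbols $\mathsf a,\mathsf b$ of orders $k,k'$ that are Lipschitz in $y$, the following hold on unweighted Sobolev spaces.
\begin{itemize}
\item $\Op(\mathsf a)$ has order $k$, and $\Op(\mathsf a)^*-\Op(\mathsf a^*)$ has order $k-1$.
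\item $\Op(\mathsf a)\Op(\mathsf b)-\Op(\mathsf{ab})$ has order $k+k'-1$.
\item If $k=1$ and $\operatorname{Re}\mathsf a\ge c|\xi|$, then $\operatorname{Re}(\Op(\mathsf a)f,f)_{H^s}\ge c'|f|_{H^{s+1/2}}^2-C|f|_{H^s}^2$.
\item If $\phi\in W^{4,\infty}$, then $\phi-\Op(\phi)$ maps $H^s$ to $H^{s+1}$ for $|s|\le2$.
\end{itemize}

\end{document}
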